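\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\bb}{\mathbf b}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\oN}{\mathfrak o_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}_2}

\title[The Stefan--Boltzmann law of the $O(N)$ $\sigma$-models]{Thermodynamics of integrable global gauge theories and the Stefan--Boltzmann law of the $O(N)$ $\sigma$-models}
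\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pressure of integrable quantum field theories with non-diagonal factorizing S-matrices is derived from the Bethe--Yang quantization condition, without any hypothesis on strings of Bethe roots. It is shown that the virial series converges, and that the gas defines a character on the ring of integrable defects. For the $O(N)$ $\sigma$-models with arbitrary $N\geq3$, the pressure is proven to have an analytic continuation to all temperatures, given by thermodynamic Bethe ansatz equations. The ratio $p(T)/T^2$ increases monotonically from $0$ to $(N-1)\pi/6$, the Stefan--Boltzmann constant of $N-1$ free massless fields. This establishes the thermodynamic form of asymptotic freedom for these S-matrices. The scaling limit of the local algebras is not determined here.
\end{abstract}
\maketitle

\section{Introduction}

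In the inverse scattering approach, an integrable model on two-dimensional Minkowski space is defined by its two-particle S-matrix. Lechner and Sch\"utzenhofer \cite{LS} constructed wedge-local fields for general non-diagonal S-matrices, and the associated local algebras were studied further in \cite{AL}. The main examples are the $O(N)$ $\sigma$-models \cite{ZZ}, which owe much of their interest to their expected asymptotic freedom. As pointed out at the end of \cite{LS}, it is a challenge to derive this property from the S-matrix; see also the critical account \cite{Se}.

Asymptotic freedom makes a sharp prediction about the number of degrees of freedom. The model has $N$ species of massive particles. At high temperature it should nevertheless behave like the $N-1$ free massless fields tangent to the sphere, so that its pressure satisfies
\begin{equation}\label{eq:SB}
 \lim_{T\to\infty}\frac{p(T)}{T^2}=\frac{\pi}{6}\,(N-1)\,.
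\end{equation}
This cannot be seen at any fixed particle number, since all orders of the virial expansion contribute to the limit.

The standard tool for such questions is the thermodynamic Bethe ansatz (TBA) \cite{YY,Z}, which starts from the Bethe--Yang quantization condition in a large periodic box. For diagonal scattering, the resulting partition function can be summed by an expansion in trees \cite{KSV}. In the non-diagonal case, one usually diagonalizes a transfer matrix and postulates that its Bethe roots form strings. For the $\sigma$-models, TBA equations were proposed by Fateev and Zamolodchikov \cite{FZ} for $N=3$ and by Fendley \cite{Fe} for larger $N$, as limits of the equations of auxiliary perturbed coset models. The work closest to ours is that of Balog and Heged\H us \cite{BH}. For even $N$, they checked that these equations reproduce the first two virial coefficients of the S-matrix. They also obtained \eqref{eq:SB} from them, by means of a conjectured dilogarithm identity and an interchange of limits.

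In the present article we derive the TBA equations from the S-matrix to all orders, solve them at all temperatures, and prove \eqref{eq:SB} for every $N\geq3$. The main new step applies to general S-matrices. We insert an integrable defect into the box, and show that the partition function is exactly multiplicative under tensor products of defects and additive on exact sequences. Every fusion relation between defects thereby becomes an equation for the gas. Two known ideas enter this argument: the tree expansion of \cite{KSV}, and the passage from fusion relations to integral equations, familiar from lattice models and conformal field theory \cite{KNS,BLZ}.

We should say at the outset in which sense the pressure is understood. The infinite volume limit of the Bethe--Yang partition function is taken order by order in the fugacity. The resulting series converges at low density, and is continued analytically from there. We do not construct thermal states on the local algebras of \cite{LS}, and we do not identify their scaling limit.

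The article is organized as follows. In Section~2, we define the gas and state the results. Section~3 treats defects and the virial expansion for general S-matrices. The integral equations of the $\sigma$-models are derived in Section~4 and solved in Section~5, and the high temperature limit is computed in Section~6.

\section{The Bethe--Yang gas and its pressure}

We consider particles of a single mass $m>0$ with internal space $\K=\Cl^N$, and an S-matrix $S$ in the sense of \cite[Def.~2.1]{LS}. With $P$ the flip on $\K\ot\K$, the matrices $\sS(\te):=PS(\te)$ are unitary for real $\te$ and satisfy
\begin{gather*}
 \sS_{12}(\te)\sS_{21}(-\te)=1\,,\\
 \sS_{12}(\te)\sS_{13}(\te+\te')\sS_{23}(\te')=\sS_{23}(\te')\sS_{13}(\te+\te')\sS_{12}(\te)\,.
\end{gather*}

\begin{definition}
$S$ is called \emph{admissible} if $S(0)=-1$, if $S$ extends to a bounded analytic function on a strip around the real axis, and if $\gamma:=\frac1{2\pi}\int\|S'(\te)\|\,d\te$ is finite.
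\end{definition}

Carrying particle $j$ once around a circle of length $L$ acts on $\K^{\ot n}$ by
\begin{equation}\label{eq:V}
 V_j:=e^{iLm\sinh\te_j}\,\sS_{j,j-1}\cdots\sS_{j1}\,\sS_{jn}\cdots\sS_{j,j+1}\,,\qquad \sS_{jk}:=\sS_{jk}(\te_j-\te_k)\,.
\end{equation}
Products of this kind also govern the commutator between the two Zamolodchikov--Faddeev algebras in \cite[Sect.~2]{LS}. The unitaries $V_j$ commute, and the Bethe--Yang states are their joint fixed vectors at pairwise different rapidities. The $n$-particle partition function at temperature $T$ is
\begin{equation}
 Z_n(L):=\sum_{\te_1<\dots<\te_n}\dim\{\Psi\in\K^{\ot n}:V_1\Psi=\dots=V_n\Psi=\Psi\}\ \prod_{j=1}^n e^{-\frac mT\cosh\te_j}\,.
\end{equation}
We write $[z^n]$ for the coefficient of $z^n$ in a power series.

\begin{theorem}\label{thm:general}
Let $S$ be admissible. There is a power series $p(T,z)$ in $z$, convergent for $|z|e^{-m/T}<(2Ne^\gamma)^{-1}$, such that for every $n$ and some $c>0$,
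\[
 Z_n(L)=[z^n]\,e^{Lp(T,z)/T}+O(e^{-cL})\,,\qquad L\to\infty\,.
\]
\end{theorem}

This series is the virial expansion of the pressure \cite{DMB}. The physical fugacity is $z=1$, and it lies in the disc of convergence at low temperature.

For the $O(N)$ $\sigma$-model, put $\kappa:=\frac N2-1$, $\la:=\pi/\kappa$, $\Delta:=\la/2\pi$, and $E^{\alpha\beta}_{\alpha'\beta'}:=\delta^{\alpha\beta}\delta_{\alpha'\beta'}$. The S-matrix $S_{\sigma,N}$ of \cite{ZZ} and \cite[Sect.~6]{LS} then takes the form
\begin{equation}\label{eq:ON}
 \sS(\te)=S_0(\te)\,\frac{v}{v-1}\,R(v)\,,\qquad R(v):=1-\frac Pv+\frac E{v-\kappa}\,,\qquad v=\frac{\te}{i\la}\,,
\end{equation}
where
\[
 S_0(\te)=-\frac{G(-i\te/2\pi)}{G(i\te/2\pi)}\,,\qquad G(x)=\frac{\Gamma(\Delta+x)\Gamma(\frac12+x)}{\Gamma(1+x)\Gamma(\frac12+\Delta+x)}\,.
\]
The integral representation of $\Gamma'/\Gamma$ gives the Fourier transform of $K:=S_0'/(2\pi iS_0)$ as
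\begin{equation}\label{eq:K}
 \hat K(\om)=\int K(\te)e^{-i\om\te}d\te=\frac{e^{-\la|\om|}+e^{-\pi|\om|}}{1+e^{-\pi|\om|}}\,.
\end{equation}
In particular $K(\te)=O(\te^{-2})$, and $S_{\sigma,N}$ is admissible. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $S=S_{\sigma,N}$.
\begin{enumerate}
\item[{\it i)}] The pressure has a real analytic continuation to the region $T>0$, $0\leq z<e^{m/T}$. It is given by
\[
 p(T,z)=\frac{mT}{2\pi}\int\cosh\te\ \La(\te)\,d\te\,,
\]
where $\La$ is the solution of the TBA equations \eqref{eq:TBA} with $F(\te)=ze^{-\frac mT\cosh\te}$ specified in Proposition~\ref{prop:solution}.
\item[{\it ii)}] For $0<z\leq1$, the function $T\mapsto p(T,z)/T^2$ is strictly increasing, tends to $0$ as $T\to0$, and satisfies
\[
 \lim_{T\to\infty}\frac{p(T,z)}{T^2}=\frac1\pi\big(N\Li(z)-\Li(z^2)\big)\,.
\]
In particular, $p(T)=p(T,1)$ obeys \eqref{eq:SB}.
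\end{enumerate}
\end{theorem}

The first term in {\it ii)} is the contribution of $N$ free massless bosons. The second removes one boson carrying two units of particle number, as one would expect from a quadratic constraint.

\section{Integrable defects and the virial expansion}

In this section $S$ is an arbitrary admissible S-matrix. Counting Bethe--Yang states involves the Jacobian of the joint eigenvalues of the $V_j$. We begin with a formula for such Jacobians which does not refer to eigenvalues. It is an instance of Chern--Weil theory.

Let $U_1,\dots,U_k$ be commuting invertible matrices depending differentiably on $x\in\Rl^k$, and let $B(x)$ commute with them. By a \emph{connection} we mean a matrix-valued form $A(y)=\sum_jA_j(y,x)\,dx_j$, smooth in a parameter $y\in\Rl^k$, such that
\begin{equation}\label{eq:conn}
 A(y+e_i)=U_i^{-1}A(y)U_i+U_i^{-1}dU_i\,,\qquad i=1,\dots,k\,.
\end{equation}
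Put $\mathcal F:=d_yA=\sum_{i,j}\partial_{y_i}A_j\,dy_i\wedge dx_j$. We define $\rho(B)(x)$ as the coefficient of $dy_1\,dx_1\cdots dy_k\,dx_k$ in $\Tr(B\mathcal F^k)/\big((2\pi i)^kk!\big)$, integrated over $y\in[0,1]^k$.

\begin{lemma}\label{lem:jac}
$\rho(B)$ does not depend on the connection. If $U_i=\sum_\alpha\xi_{i\alpha}P_\alpha$ and $B=\sum_\alpha\beta_\alpha P_\alpha$ on an open set, with smooth complementary idempotents $P_\alpha$, then
\begin{equation}\label{eq:jac}
 \rho(B)=(2\pi i)^{-k}\sum_\alpha\beta_\alpha\,\Tr P_\alpha\cdot\det\big(\partial_{x_j}\log\xi_{i\alpha}\big)_{i,j}\,.
\end{equation}
\end{lemma}
\begin{proof}
The difference $\dot A$ of two connections transforms under $y\mapsto y+e_i$ by conjugation with $U_i$, and so does $\mathcal F$. Along the segment joining the two, the derivative of $\Tr(B\mathcal F^k)$ is $d_y\sum_j\Tr(B\mathcal F^j\dot A\mathcal F^{k-1-j})$. This is the differential of a periodic form and integrates to zero. For \eqref{eq:jac}, use the connection $A=\sum_\alpha P_\alpha\,dP_\alpha+\sum_{i,\alpha}y_iP_\alpha\,d\log\xi_{i\alpha}$.
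\end{proof}

For analytic families of commuting unitaries, \eqref{eq:jac} applies outside a closed null set.

\begin{definition}
A \emph{defect} is a finite-dimensional space $W$ together with a $C^1$ function $\LL:\Rl\to GL(\K\ot W)$ such that
\[
 \sS_{12}(\te-\te')\LL_1(\te)\LL_2(\te')=\LL_2(\te')\LL_1(\te)\sS_{12}(\te-\te')\,.
\]
It is \emph{regular} if $\LL$, $\LL^{-1}$, $\LL'$ are bounded and $\LL'$ is integrable.
\end{definition}

The tensor product of two defects is given by the product of their matrices $\LL$. Every scalar function without zeros is a defect. So is a particle of fixed rapidity $u$, with $W=\K$ and $\LL(\te)=\sS(\te-u)$. We denote it by $\K(u)$.

We have to allow for coinciding rapidities. For $\bb=(b_1,\dots,b_k)\in\mathbb N^k$ with sum $n$, consider $k$ blocks, the $i$-th consisting of $b_i$ particles of rapidity $x_i$. Let $\sS_{ij}$ now denote the product of the $b_ib_j$ matrices which take block $i$ past block $j$. Similarly, $\LL_i$ is the product of the $b_i$ matrices which take block $i$ past the defect. They satisfy the same relations as for single particles. On $\K^{\ot n}\ot W$, put
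\[
 U_i:=\sS_{i,i-1}\cdots\sS_{i1}\,\LL_i\,\sS_{ik}\cdots\sS_{i,i+1}\,.
\]
Let $\rho^W_\bb(x)$ be the function $\rho(1)$ of this family, with $\rho^W_\emptyset:=\dim W$. By a \emph{rooted forest} we mean a forest on $\{1,\dots,k\}$ with one marked vertex in each tree.

\begin{lemma}\label{lem:forest}
The $U_i$ commute and admit a connection. Moreover:
\begin{enumerate}
\item[{\it i)}] With the sum running over rooted forests,
\[
 |\rho^W_\bb(x)|\leq C\,\frac{N^n\dim W}{(2\pi)^k}\sum\ \prod_{\text{edges }ij}b_ib_j\|S'(x_i-x_j)\|\prod_{\text{roots }i}b_i\|\LL^{-1}\LL'(x_i)\|\,.
\]
Here $C=1$ if $\LL$ is unitary or scalar. In general, $C$ depends only on $n$ and $\sup\|\LL^{\pm1}\|$.
\item[{\it ii)}] $\rho^{W\ot W'}_\bb(x)=\sum_{I\subset\{1,\dots,k\}}\rho^W_{\bb_I}(x_I)\,\rho^{W'}_{\bb_{I^c}}(x_{I^c})$.
\item[{\it iii)}] If $W'\subset W$ is invariant under $\LL$, then $\rho^W_\bb=\rho^{W'}_\bb+\rho^{W/W'}_\bb$.
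\end{enumerate}
\end{lemma}
\begin{proof}
Think of $y_i$ as the position of block $i$ on $\Rl/\mathbb Z$, with the defect at $0$. The walls $y_i-y_j\in\mathbb Z$ and $y_i\in\mathbb Z$ divide $\Rl^k$ into chambers. We start with $G=1$ in the chamber $0<y_1<\dots<y_k<1$. Along a path, we multiply $G$ from the left by $\sS_{ij}$ whenever $y_i-y_j$ increases through an integer, by $\LL_i$ whenever $y_i$ does, and by the inverses for opposite crossings. By the Yang--Baxter and defect relations, the result $G(y)$ does not depend on the path. Hence $G(y+e_i)=G(y)U_i$, the $U_i$ commute, and the piecewise constant form $G^{-1}dG$ satisfies \eqref{eq:conn}. We obtain a connection $A$ by convolving this form in $y$ with a product of narrow, positive, normalized bump functions.

Across a wall, $G^{-1}dG$ jumps by a conjugate of $\sS_{ij}^{-1}d\sS_{ij}$ or of $\LL_i^{-1}d\LL_i$. Thus $\mathcal F$ is a sum of terms
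\[
 B_{ij}\,d(y_i-y_j)\wedge d(x_i-x_j)\qquad\text{and}\qquad B_i\,dy_i\wedge dx_i\,.
\]
Each coefficient is bounded by the size of the corresponding jump, multiplied by a probability density in $y_i-y_j$ or $y_i$ concentrated near the wall. A product of $k$ such terms vanishes unless its $k$ linear forms are independent, that is, unless they describe a rooted forest. In that case the product of the densities has integral one. This proves {\it i)}. In the situation of {\it iii)}, all matrices are block triangular, and the trace is additive.

For {\it ii)}, place the two defects at $0$ and $\frac12$, and start from the chamber $\frac12<y_1<\dots<y_k<1$. The same construction yields a connection for the $U_i$ of $W\ot W'$. By the forest structure, $\mathcal F^k$ vanishes unless every block is close to one of the defects. Consider the region where the blocks in $I$ are close to the first defect and the others are close to the second. There $G$ is the tensor product of the corresponding matrices of the two subsystems, multiplied from the right by a matrix independent of $y$. Hence $\mathcal F$ is conjugate to $\mathcal F_I\ot1+1\ot\mathcal F_{I^c}$, and the trace of $\mathcal F^k/k!$ factorizes. Each factor is the integrand for a single defect, which is supported near that defect. Integrating and summing over $I$ gives {\it ii)}.
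\end{proof}

Given a bounded measurable function $f\geq0$, we now define a formal power series in $z$,
\begin{equation}\label{eq:ZW}
 Z[W]:=\sum_{k\geq0}\frac1{k!}\sum_{\bb\in\mathbb N^k}\int_{\Rl^k}\rho^W_\bb(x)\prod_{i=1}^k\frac{(-1)^{b_i-1}}{b_i^2}\big(zf(x_i)\big)^{b_i}\,dx\,.
\end{equation}
By Lemma~\ref{lem:forest}~{\it i)}, its coefficients exist for regular defects. They also exist for scalar defects $g$ with $fg'/g\in L^1$.

\begin{proposition}\label{prop:character}
We have
\[
 Z[W\ot W']=Z[W]\,Z[W']\,,
\]
and $Z[W]=Z[W']+Z[W/W']$ for invariant subspaces $W'\subset W$. For scalar defects,
\begin{equation}\label{eq:cavity}
 Z[g]=\exp\int\La(\te)\,\frac{g'(\te)}{g(\te)}\,\frac{d\te}{2\pi i}\,,\qquad \La(\te):=\log\big(1+zf(\te)\,Z[\K(\te)]\big)\,.
\end{equation}
The coefficients $\La_n=[z^n]\La$ satisfy $|\La_n(\te)|\leq(2Ne^\gamma)^n\,\|f\|_\infty^{n-1}f(\te)$.
\end{proposition}
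\begin{proof}
The first two statements follow from Lemma~\ref{lem:forest} {\it ii)} and {\it iii)}. Let $\xi_{i\alpha}$ be the joint eigenvalues of the $U_i$ in the absence of a defect. By \eqref{eq:jac}, $\rho^{g^t}_\bb$ is a sum of determinants of the matrices
\[
 \partial_{x_j}\log\xi_{i\alpha}+t\,\delta_{ij}\,b_i\,g'(x_i)/g(x_i)\,.
\]
So each coefficient of $Z[g^t]$ is a polynomial in $t$. As $Z[g^{t+t'}]=Z[g^t]Z[g^{t'}]$ and the constant term in $z$ is one, $Z[g]$ is the exponential of the term linear in $t$.

In that term, $b_i\,g'(x_i)/(2\pi i\,g(x_i))$ multiplies the $i$-th principal cofactor. By \eqref{eq:jac}, the sum of these cofactors over the eigenvalues is the function $\rho$ of the remaining blocks with the defect $\K(x_i)^{\ot b_i}$. The linear term is therefore the integral of $g'/(2\pi i\,g)$ against
\[
 \sum_{b\geq1}\frac{(-1)^{b-1}}{b}\,\big(zf(\te)\big)^bZ[\K(\te)^{\ot b}]\,.
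\]
By multiplicativity, this sum equals $\La(\te)$.

Finally, forests rooted at the defect $\K(x_i)^{\ot b_i}$ correspond to spanning trees on all $k$ blocks. By Cayley's formula, the sum of $\prod_{\text{edges}}b_ib_j$ over these trees is $n^{k-2}\prod_ib_i$. There are at most $2^n$ choices of $\bb$, so
\[
 |\La_n(\te)|\leq(2N)^n\|f\|_\infty^{n-1}f(\te)\sum_{k\geq1}\frac{(n\gamma)^{k-1}}{k!}\,.\qedhere
\]
\end{proof}

We write $\La[f]$ when the weight has to be indicated. The next lemma will replace the dilogarithm identities of the usual TBA analysis.

\begin{lemma}\label{lem:dilation}
Let $f_0(\te):=\exp(-e^\te)$. Then $\La[1]$ is independent of $\te$, and as formal power series,
\[
 z\,\frac{d}{dz}\int e^\te\,\La[f_0](\te)\,d\te=\La[1]\,.
\]
\end{lemma}
\begin{proof}
Without a defect, the $U_i$ depend only on differences of the $x_j$, and $U_1\cdots U_k=1$. So the matrix $(\partial_{x_j}\log\xi_{i\alpha})$ has vanishing row and column sums, and all its principal cofactors agree. Let $\tau_\bb(x)$ be their common value, summed over the eigenvalues and divided by $(2\pi i)^{k-1}$. This function is translation invariant and integrable in the differences $x_j-x_1$. By the preceding proof,
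\[
 \int\La_n(\te)\,\varphi(\te)\,d\te=\sum_{k,\bb}\frac1{k!}\int\tau_\bb(x)\,\Big(\sum_ib_i\varphi(x_i)\Big)\prod_i\frac{(-1)^{b_i-1}}{b_i^2}f(x_i)^{b_i}\,dx\,,
\]
where $\sum_ib_i=n$. For $f=f_0$ and $\varphi=e^\te$, the integrand contains the factor $Ye^{-Y}$ with $Y=\sum_ib_ie^{x_i}$. Its integral over a common shift of all $x_i$ equals $1$. For $f=1$ and integrable $\varphi$, the integral over this shift gives $n\int\varphi$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $f=e^{-\frac mT\cosh\te}$ and $g=e^{iLm\sinh\te}$, and put $p:=\frac{mT}{2\pi}\int\cosh\te\,\La\,d\te$. By Proposition~\ref{prop:character}, this series converges as claimed, and $Z[g]=e^{Lp/T}$. It remains to compare $Z_n(L)$ with $[z^n]Z[g]$.

The dimension of the joint fixed space of the $V_j$ is symmetric in the rapidities. Since $\sS(0)=-P$, we have $V_j=V_{j+1}$ whenever $\te_j=\te_{j+1}$. On a block of equal rapidities, the $V_j$ thus reduce to a single unitary, which we call $V_i$, and $U_i=V_i^{b_i}$. For $\phi\in\Rl^k$, let
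\[
 \mathcal N_\bb(\phi):=\sum_{x\in\Rl^k}\dim\{\Psi:V_i(x)\Psi=e^{i\phi_i}\Psi\text{ for all }i\}\ \prod_if(x_i)^{b_i}\,.
\]
M\"obius inversion on set partitions removes the condition that the rapidities be different, and gives
\begin{equation}\label{eq:moebius}
 Z_n(L)=\sum_{k,\bb}\frac1{k!}\prod_i\frac{(-1)^{b_i-1}}{b_i}\ \mathcal N_\bb(0)\,.
\end{equation}

Along any line in $\Rl^k$, the joint eigenvalues can be labelled analytically, by Rellich's theorem. The derivative of the $i$-th eigenphase in a direction $\dot x$ differs from $Lm\cosh x_i\cdot\dot x_i$ by at most $2n\|S'\|_\infty\max_j|\dot x_j|$. So for large $L$, all solutions are isolated, and all Jacobians of the eigenphases are positive. The area formula and \eqref{eq:jac} show that the Fourier coefficients of $\mathcal N_\bb$ are
\[
 I_w=\int\rho\big(V_1^{w_1}\cdots V_k^{w_k}\big)(x)\,\prod_i\frac{f(x_i)^{b_i}}{b_i}\,dx\,,\qquad w\in\mathbb Z^k\,.
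\]
With the connection of Lemma~\ref{lem:forest}, the integrand is analytic in a fixed strip in each $x_i$. For $w\neq0$ we shift $x$ by $i\delta w/|w|_\infty$, with a small $\delta>0$. The exponentials in \eqref{eq:V} then contribute at most $e^{-cL|w|_\infty}$, and the S-matrices at most $e^{C|w|_\infty}$. The form $\mathcal F$ is bounded by a polynomial in the $L\cosh x_i$. Hence $\sum_{w\neq0}|I_w|=O(e^{-cL})$, after decreasing $c$, and
\[
 \mathcal N_\bb(\phi)=I_0+O(e^{-cL})\qquad\text{for almost all }\phi\,.
\]

To pass to $\phi=0$, let $x^0$ be a solution of multiplicity $\mu$. Near $x^0$, the $\mu$ tuples of eigenphases which are close to zero form a continuous map into the $\mu$-th symmetric power of $\Rl^k$. By the derivative bound, this map is homotopic, without zeros on a small sphere around $x^0$, to $\mu$ copies of the linear map $\big(Lm\cosh x^0_i\cdot(x_i-x_i^0)\big)_i$. Its degree \cite{DT} is therefore $\mu$. As the Jacobians are positive, there are exactly $\mu$ solutions near $x^0$ for almost all small $\phi$. Solutions with large $|x|$ contribute uniformly little, because the above estimate also holds for the weight $f^{1/2}$. Thus $\mathcal N_\bb(0)=I_0+O(e^{-cL})$. Inserting this into \eqref{eq:moebius} reproduces \eqref{eq:ZW}.
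\end{proof}

\section{Fusion relations and the TBA equations of the $\sigma$-models}

From now on $S=S_{\sigma,N}$. The required defects are provided by the extended Yangian $X(\oN)$, for which we use the conventions and results of \cite{AMR}. It is generated by the coefficients $t_{ij}^{(s)}$ of a matrix $t(v)=1+\sum_{s\geq1}t^{(s)}v^{-s}$, subject to
\begin{equation}\label{eq:RTT}
 R(v-v')\,t_1(v)\,t_2(v')=t_2(v')\,t_1(v)\,R(v-v')\,.
\end{equation}
One has $t^{\,\mathsf t}(v+\kappa)\,t(v)=\zeta(v)\cdot1$, where $\mathsf t$ is the transposition of the orthogonal form. The series $\zeta(v)$ is central and multiplicative on tensor products. The algebra $X(\oN)$ is the tensor product of the Yangian $Y(\oN)$ and the algebra generated by $\zeta$. A finite-dimensional irreducible module is determined by the eigenvalues $\eta_1(v),\dots,\eta_N(v)$ of the diagonal entries of $t(v)$ on its highest vector. On such a module, $\zeta(v)=\eta_1(v+\kappa)\eta_N(v)$.

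The nodes of the Dynkin diagram are labelled $a=1,\dots,r$ for $N=2r+1$, and $a=1,\dots,r-2,+,-$ for $N=2r$. We add a node $0$ in front of node $1$; for $N=4$ it is joined to $+$ and $-$. Put $d_r:=\frac12$ for odd $N$, and $d_a:=1$ in all other cases. With $\nu_h(v):=(v+\frac h2)/(v-\frac h2)$ and $h=d_al$, let $W_{a,l}$, $l\geq0$, be the irreducible module with
\begin{equation}\label{eq:hw}
 (\eta_N,\dots,\eta_1)=(\underbrace{1,\dots,1}_{a},\ \underbrace{\mu,\dots,\mu}_{N-2a},\ \underbrace{\mu\mu',\dots,\mu\mu'}_{a})\,,
\end{equation}
where $\mu=\nu_h(v-\frac a2)$ and $\mu'=\nu_h(v-\kappa+\frac a2)$. For $a=\pm$, the list consists of $r$ entries $1$ followed by $r$ entries $\nu_l(v-\frac\kappa2)$, with the two middle entries exchanged for one of the signs.

For $a\neq0$ these are the Kirillov--Reshetikhin modules. They are all centred at the same point in Drinfeld's presentation \cite{JLM}. The module $W_{0,l}$ is the scalar $\nu_l$, and $W_{a,0}$ is trivial. We write $W_{a,l}(u)$ for the defect with $\LL(\te)=t\big((\te-u)/i\la\big)$.

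\begin{lemma}\label{lem:poles}
For $a\neq0$, the defect $W_{a,l}(u)$ is regular and analytic in $u$ on a neighbourhood of the strip $|{\rm Im}\,u|\leq d_a\la/2$.
\end{lemma}
\begin{proof}
We first show that on an irreducible module, all matrix elements of $t_{ij}(v)$ lie in $\sum_k\Cl[v]\,\eta_k(v)$. Give $t^{(s)}$ the degree $s$. Expanding \eqref{eq:RTT} in $1/v'$ shows that $[t_{ij}(v),t_{kl}^{(s)}]$ is a $\Cl[v]$-linear combination of products of an entry of $t(v)$ and a generator of degree less than $s$. The generators also commute with each other modulo terms of lower degree.

Consider the expectation value of $Y\,t_{ij}(v)\,Y'$ in the highest vector, where $Y,Y'$ are monomials in the generators. Modulo lower degree, we may move all lowering generators to the left and all raising generators to the right. What remains is zero or a multiple of $\eta_i(v)$. The claim follows by induction on the degree.

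Consequently, the poles of $t(v)$ are among those of the $\eta_k(v)$. The poles of $t(v)^{-1}=t^{\,\mathsf t}(v+\kappa)/\zeta(v)$ are among those of the $\eta_k(v+\kappa)/\zeta(v)$. For \eqref{eq:hw}, the poles of $t(v)^{\pm1}$ can thus only lie at
\begin{equation}\label{eq:poles}
 v=\pm\frac{h+a}2\qquad\text{and}\qquad v=\pm\Big(\kappa+\frac{h-a}2\Big)\,,
\end{equation}
and are at most simple. For the nodes $\pm$, they can only lie at $v=\pm(l+\kappa)/2$. All these numbers exceed $d_a/2$ in modulus, except for the second one when $N=3$ and $l=1$. In that case it cancels in the product $\mu\mu'$. Since $t(v)\to1$ at infinity, the defect is regular.
\end{proof}

Put $T_{a,l}(u):=Z[W_{a,l}(u)]$. Its coefficients are bounded and analytic in the strip of Lemma~\ref{lem:poles}.

\begin{lemma}\label{lem:T}
For $a\neq0$, $l\geq1$ and real $u$,
\begin{equation}\label{eq:T}
 T_{a,l}(u+\tfrac{i\la d_a}2)\,T_{a,l}(u-\tfrac{i\la d_a}2)=T_{a,l-1}(u)\,T_{a,l+1}(u)+\sM_{a,l}(u)\,.
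\end{equation}
Here $\sM_{a,l}$ is the product of the $T_{a',l}$ over the neighbours $a'$ of $a$, except that for $N=2r+1$,
\begin{gather*}
 \sM_{r-1,l}=T_{r-2,l}\,T_{r,2l}\,,\qquad \sM_{r,2l+1}=T_{r-1,l}\,T_{r-1,l+1}\,,\\
 \sM_{r,2l}(u)=T_{r-1,l}(u+\tfrac{i\la}4)\,T_{r-1,l}(u-\tfrac{i\la}4)\,.
\end{gather*}
\end{lemma}
\begin{proof}
With the factors of node $0$ omitted, \eqref{eq:T} is the T-system \cite[Sect.~2.1]{KNS}. It holds for the classes of the Kirillov--Reshetikhin modules in the Grothendieck ring of $Y(\oN)$. This is the theorem of Nakajima and Hernandez \cite{Na,He}, carried over to Yangians by \cite{GTL}; see also \cite{Zh}. For $N=3,4$, only $\mathfrak{sl}_2$ is involved.

The identity lifts to $X(\oN)$ if $\zeta$ takes the same value on its three terms. On $W_{a,l}$, including $a=0$, we have $\zeta=\nu_h(v+\frac a2)\,\nu_h(v+\kappa-\frac a2)$. On $W_{\pm,l}$, we have $\zeta=\nu_l(v+\frac\kappa2)$. The required equalities follow by inspection, using $\nu_h(v+\frac d2)\,\nu_h(v-\frac d2)=\nu_{h+d}(v)\,\nu_{h-d}(v)$. So both sides of \eqref{eq:T} correspond to regular defects with the same composition factors, and Proposition~\ref{prop:character} applies.
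\end{proof}

To convert \eqref{eq:T} into integral equations, we introduce kernels by their Fourier transforms,
\begin{gather*}
 \hat s_a=\frac1{2\cosh(d_a\la\om/2)}\,,\qquad \hat\sigma=\frac{\cosh(\la\om/4)}{\cosh(\la\om/2)}\,,\\
 \hat k_a=\frac{\cosh((\kappa-a)\la\om/2)}{\cosh(\kappa\la\om/2)}\,,\qquad \hat k_\pm=\frac1{2\cosh(\kappa\la\om/2)}\,.
\end{gather*}
All of them are even positive measures. The unknowns of the TBA equations are functions $\La$ and $H_{a,l}$ on $\Rl$, with $a\neq0$ and $l\geq1$. We abbreviate
\[
 X_{a,l}:=s_a*H_{a,l}\,,\qquad X_{a,0}:=k_a*\La\,,\qquad X_{0,l}:=H_{0,l}:=0\quad(l\geq1)\,,
\]
so that in particular $X_{0,0}=\La$. Let $M_{a,l}$ be the sum of the $X$'s corresponding to the factors of $\sM_{a,l}$, except that $M_{r,2l}:=\sigma*H_{r-1,l}$ for odd $N$. Finally, let $X_{\rm v}$ denote $X_{1,1}$ for $N\geq5$, $X_{+,1}+X_{-,1}$ for $N=4$, and $X_{1,2}$ for $N=3$. For a given function $F$, the TBA equations are
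\begin{equation}\label{eq:TBA}
 H_{a,l}=\log\big(e^{X_{a,l-1}+X_{a,l+1}}+e^{M_{a,l}}\big)\,,\qquad \La=\log\big(1+F\,e^{X_{\rm v}}\big)\,.
\end{equation}
For even $N$, the substitution $\varepsilon^{(a)}_l=X_{a,l-1}+X_{a,l+1}-M_{a,l}$ turns them into Fendley's equations at infinite level, as written in \cite[Eqs.~(8), (9)]{BH}.

\begin{proposition}\label{prop:formal}
The series $\La[f]$ of \eqref{eq:cavity} is part of a formal power series solution of \eqref{eq:TBA} with $F=zf$ and constant terms $H_{a,l}|_{z=0}=2\log\dim W_{a,l}$. If $f$ is integrable, then for each $n\geq1$, the norm $\|[z^n]H_{a,l}\|_{L^1}$ is bounded by a polynomial in $l$.
\end{proposition}
\begin{proof}
Let $\tilde H_{a,l}$ be the logarithm of \eqref{eq:T}. The coefficients of $\log T_{a,l}$ are bounded and analytic in the strip of Lemma~\ref{lem:poles}. Hence $\log T_{a,l}=s_a*\tilde H_{a,l}$. In the same way, $\log\sM_{r,2l}=\sigma*\tilde H_{r-1,l}$ for odd $N\geq5$.

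Define kernels $n_{a,l}$ by $\hat n_{a,l}:=\hat k_a\,e^{-d_al\la|\om|/2}$. They satisfy
\[
 2\cosh(d_a\la\om/2)\,\hat n_{a,l}=\hat n_{a,l-1}+\hat n_{a,l+1}\,.
\]
This expression also equals the sum of the $\hat n$'s over the factors of $\sM_{a,l}$, where the pair of shifts $\pm i\la/4$ counts as $2\cosh(\la\om/4)$. By \eqref{eq:cavity}, $\log T_{0,l}=-n_{0,l}*\La$ for $l\geq1$. Therefore
\[
 H_{a,l}:=\tilde H_{a,l}+(n_{a,l-1}+n_{a,l+1})*\La\,,\qquad X_{a,l}=\log T_{a,l}+n_{a,l}*\La
\]
satisfy the first equation of \eqref{eq:TBA}, with the stated boundary values.

The module given by $t(v)=\frac v{v-1}R(v)$ has the highest weight \eqref{eq:hw} with $a=h=1$. It is $W_{1,1}$ for $N\geq5$, $W_{+,1}\ot W_{-,1}$ for $N=4$, and $W_{1,2}$ for $N=3$. In each case, the corresponding sum of kernels $n_{a,l}$ equals $K$ by \eqref{eq:K}. The scalar factor $S_0$ in \eqref{eq:ON} contributes $e^{K*\La}$. Hence $Z[\K(\te)]=e^{X_{\rm v}(\te)}$, and \eqref{eq:cavity} is the second equation of \eqref{eq:TBA}.

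For the bound, consider first $a=1$ if $N\geq5$, and any $a\neq0$ if $N=3,4$. Then $W_{a,l}$ is irreducible under $\oN$ \cite{Ch}, and $\K\ot W_{a,l}$ is multiplicity free. So $t(v)$ acts by scalars on mutually orthogonal subspaces. These scalars are rational functions equal to $1$ at infinity. Their poles and zeros are among the points listed in the proof of Lemma~\ref{lem:poles}, which have modulus of order $l$. For $u$ in any fixed strip and large $l$, the norms $\|\LL^{\pm1}\|_\infty$, $\|\LL'\|_\infty$ and $\|\LL'\|_{L^1}$ are thus bounded uniformly. Lemma~\ref{lem:forest}~{\it i)} then bounds the coefficients of positive order of $T_{a,l}/\dim W_{a,l}$ in $L^1\cap L^\infty$, on all horizontal lines in that strip.

For large $l$, \eqref{eq:T} holds in such strips by analyticity, and we can solve it successively for the next node. Each step involves sums, products, and division by a series whose constant term is a dimension. Polynomial bounds are preserved, and we obtain them for all long nodes $a$ other than $\pm$, for $T_{r,2l}$, and for $T_{+,l}T_{-,l}$. A reflection in $O(N)$ leaves $S$ invariant and exchanges $W_{\pm,l}$, so $T_{+,l}=T_{-,l}$. The remaining functions $\tilde H_{r,2l+1}$ are given by the right hand side of \eqref{eq:T}.
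\end{proof}

\section{Solution of the TBA equations}

We collect the unknowns in a vector $H=(H_i)$. The index $i$ is either a pair $(a,l)$ or the symbol $\circ$, with $H_\circ:=\La$. In estimates, $\circ$ counts as an index with $l=1$. The equations \eqref{eq:TBA} then read $H=\Phi_F(H)$. Since all kernels are positive, $\Phi_F(H)$ is increasing in $F\geq0$, and increasing and convex in $H$.

We denote the derivative of $\Phi_F$ at a solution $H$ by $\sD$. It is a positivity preserving operator. In its row $(a,l)$, the linear form $M_{a,l}$ has the weight $q_{a,l}:=e^{M_{a,l}-H_{a,l}}$, and the form $X_{a,l-1}+X_{a,l+1}$ has the weight $1-q_{a,l}$. We will frequently use the numbers
\[
 e_a:=a(N-1-a)\,,\qquad e_\pm:=\tfrac12r(r-1)\,.
\]
If each $H_{a',l'}$ is replaced by the constant $e_{a'}$, then away from the boundary $l=0$,
\begin{equation}\label{eq:e}
 X_{a,l-1}+X_{a,l+1}=e_a\,,\qquad M_{a,l}=e_a-1\,.
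\end{equation}

We first solve the equations explicitly for constant $F$. With $H_{a,l}=2\log Q_{a,l}$, they reduce to \eqref{eq:T} without shifts, the so-called Q-system. The boundary values are $Q_{a,0}=e^\La$ and $Q_{\pm,0}=e^{\La/2}$.

\begin{lemma}\label{lem:constant}
For $F\equiv z\in[0,1)$, there is a constant solution $H^z$ with
\begin{equation}\label{eq:Pi}
 e^{\La}=\Pi(z):=\frac{(1-z^2)^2}{(1-z)^N}\,.
\end{equation}
It satisfies $Q_{a,l}=c_a\,(d_al)^{e_a}\,(1+O(1/l))$, with $c_a>0$ independent of $z$ and an error which is locally uniform in $z$. Furthermore, $H^z$ is increasing in $z$, and $H^0_{a,l}=2\log\dim W_{a,l}$.
\end{lemma}
\begin{proof}
For $N=3$, take $Q_{1,l}=l-1+2(1+z)/(1-z)$. The only equations to be checked are $Q_{1,1}^2=\Pi\,(Q_{1,2}+1)$ and $\Pi=1+zQ_{1,2}$, and both hold.

Let $N\geq4$. For $g\in SO(N)$ with an eigenvalue $1$, define $h_l$ by $\sum_lh_lx^l=(1-x^2)/\det(1-xg)$, with $h_l=0$ for $l<0$. These are the characters of the spaces of harmonic polynomials. Put
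\[
 u_l:=(1-z^2)\sum_{j\geq0}z^jh_{l+j}-zh_{l-1}\,,\qquad U_{a,l}:=\det(u_{l+i-j})_{i,j=1}^a\,,\qquad U_{0,l}:=1\,.
\]
We consider $a\leq\bar a$, where $\bar a=r-1$ for even $N$ and $\bar a=r$ for odd $N$. The Desnanot--Jacobi identity gives
\[
 U_{a,l}^2=U_{a,l-1}U_{a,l+1}+U_{a-1,l}U_{a+1,l}\,.
\]
The characters of the $W_{a,l}$ satisfy the Q-system, by the theorem quoted in Lemma~\ref{lem:T}. So at $z=0$, $U_{a,l}$ is the character of $W_{a,l}$ for $a<\bar a$, and $U_{\bar a,l}$ is the character of $W_{+,l}\ot W_{-,l}$ or of $W_{r,2l}$, respectively. The characters of $W_{\pm,l}$ agree at $g$. Squaring the remaining equations of the Q-system therefore gives, at $z=0$,
\begin{equation}\label{eq:closure}
\begin{aligned}
 (U_{r-1,l}-U_{r-2,l})^2&=U_{r-1,l-1}\,U_{r-1,l+1}&&(N=2r)\,,\\
 (U_{r,l}^2-U_{r-1,l}^2)^2&=Y_{l-1}\,Y_l&&(N=2r+1)\,,
\end{aligned}
\end{equation}
where $Y_l:=U_{r,l}U_{r,l+1}+U_{r-1,l}U_{r-1,l+1}$.

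We claim that \eqref{eq:closure} holds for all $z$. Let $g$ be generic, with eigenvalues $g_i^{\pm1}$ besides $1$. For $l\geq3-N$, partial fractions give
\[
 h_l=A_0+\sum_i\big(A_i^+g_i^l+A_i^-g_i^{-l}\big)\,.
\]
For $l\geq4-N$, which covers all entries occurring in \eqref{eq:closure} for $l\geq1$, the sequence $u_l$ has the same form with $g_i^{\pm l}$ replaced by $(\epsilon_ig_i^l)^{\pm1}$, where $\epsilon_i=(1-z/g_i)/(1-zg_i)$. At $z=0$, \eqref{eq:closure} says that a Laurent polynomial vanishes at the points $(g_i^l)_i$, for all large $l$. These points are Zariski dense, so the polynomial vanishes identically. This proves the claim for generic $g$, and by continuity for $g=1$.

Now take $g=1$. Then $u_l$ is a polynomial in $l$ of degree $N-2$, with the same leading coefficient as $h_l$. The determinant $U_{a,l}$ has the leading term of the corresponding Wronskian. This term has degree $e_a$ and is independent of $z$. Next,
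\[
 u_l-zu_{l+1}=h_l-zh_{l-1}\,,\qquad u_0=\Pi(z)\,.
\]
Subtracting $z$ times the following row from each row but the last makes the matrix of $U_{a,0}$ triangular. Hence $U_{a,0}=\Pi$ for $1\leq a\leq\bar a$. The case $l=0$ of the same relation reads $\Pi=1+zu_1$, which is the second equation of \eqref{eq:TBA}.

Define $Q_{a,l}:=U_{a,l}$ for $a<\bar a$. Complete this by $Q_{\pm,l}:=U_{r-1,l}^{1/2}$ for even $N$, and by $Q_{r,2l}:=U_{r,l}$, $Q_{r,2l+1}:=Y_l^{1/2}$ for odd $N$. This is a positive solution as long as all $U_{a,l}$ and the brackets on the left of \eqref{eq:closure} are positive. That is true at $z=0$, and it is true for large $l$ locally uniformly in $z$. The set of such $z$ is therefore open. For a positive solution, $\log Q_{a,l}$ is concave in $l$ and tends to infinity. So it is increasing, and $Q_{a,l}\geq Q_{a,0}\geq1$. The brackets are products of $Q$'s, so the set is also closed in $[0,1)$. Hence it is all of $[0,1)$.

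Finally, let $N\geq3$, $z'\leq z$, and $\delta:=H^{z'}-H^z$. Then $\delta_\circ\leq0$, and $\delta_{a,l}\to0$ as $l\to\infty$. By convexity, $\delta\leq\sD\delta$ in the rows $(a,l)$, with $\sD$ taken at $H^{z'}$. A positive maximum of $\delta_{a,l}/e_a$ would contradict \eqref{eq:e}. Thus $H^{z'}\leq H^z$.
\end{proof}

The constant solutions serve as barriers. The main difficulty is that the system is infinite and $\sD$ has no spectral gap. It is overcome by the following estimate.

\begin{lemma}\label{lem:max}
Fix $z_1<1$. Let $0\leq F\leq z_1$, and let $H$ be a solution with $H^0\leq H\leq H^{z_1}$. For every sufficiently small $\vt>0$, there is a vector of functions $\psi$ with
\[
 c\,l^{-\vt}\leq\psi\leq C\,l^{-\vt}\,,\qquad \psi-\sD\psi\geq c\,l^{-\vt-2}\,,
\]
where $c,C>0$ depend only on $N$, $z_1$ and $\vt$. Consequently:
\begin{enumerate}
\item[{\it i)}] $\sum_{j\geq0}\sD^j$ maps vectors of size $O(l^{-\vt-2})$ boundedly to vectors of size $O(l^{-\vt})$.
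\item[{\it ii)}] If $\delta\leq\sD\delta+\eta\,l^{-\vt-2}$ with $\eta\geq0$, and $\delta=o(l^{-\vt})$ uniformly in $\te$, then $\delta\leq(\eta/c)\,\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:constant}, $H-H^0=O(1/l)$. Together with \eqref{eq:e}, this shows that $q_{a,l}$ is bounded above and below by multiples of $l^{-2}$, and that $1-q_{a,l}$ is bounded below. Put $\psi^1_{a,l}:=e_a(d_al)^{-\vt}$ and $\psi^1_\circ:=1$. Again by \eqref{eq:e},
\[
 (\psi^1-\sD\psi^1)_{a,l}\geq(d_al)^{-\vt}\big(\tfrac12q_{a,l}-C\vt\,l^{-2}\big)\geq c\,l^{-\vt-2}
\]
for small $\vt$ and $l\geq l_0$. For $l<l_0$, the left hand side is bounded below.

To correct these finitely many rows, choose $z_2\in(z_1,1)$ and put $\chi:=H^{z_2}-H$. Then $0\leq\chi\leq C/l$. Convexity gives
\[
 \chi-\sD\chi\geq\Phi_{z_2}(H^{z_2})-\Phi_F(H^{z_2})\,.
\]
The right hand side vanishes in the rows $(a,l)$, and is bounded below by a positive constant in the row $\circ$. Every row $(a,l)$ is connected to $\circ$ through $(a,l-1),\dots,(a,1)$, with weights bounded below. Let $\chi_J:=\sum_{j<J}\sD^j\chi$. Then
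\[
 \chi_J-\sD\chi_J=\sum_{j<J}\sD^j(\chi-\sD\chi)
\]
is non-negative, and for $J>l_0$ it is bounded below by a positive constant in all rows with $l<l_0$. Also $0\leq\chi_J\leq J\chi$. So $\psi:=\psi^1+C'\chi_J$ has the required properties for large $C'$.

Part {\it i)} follows from $\sum_j\sD^j(\psi-\sD\psi)\leq\psi$. For {\it ii)}, let $t:=\sup\delta/\psi$. If $t>0$, this supremum is approached in rows with bounded $l$. There $\delta\leq t\psi-(tc-\eta)\,l^{-\vt-2}$, which forces $t\leq\eta/c$.
\end{proof}

\begin{proposition}\label{prop:solution}
Let $z_1<1$ and $0\leq F\leq z_1$.
\begin{enumerate}
\item[{\it i)}] The equations \eqref{eq:TBA} have a unique solution $H(F)$ with $H^0\leq H(F)\leq H^{z_1}$. It is increasing in $F$, and continuous under increasing pointwise limits of $F$.
\item[{\it ii)}] The map $F\mapsto H(F)$ extends analytically to a complex neighbourhood of each such $F$ in $L^\infty(\Rl)$.
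\item[{\it iii)}] For bounded $f\geq0$, the Taylor series of $H_\circ(zf)$ at $z=0$ is the series $\La[f]$ of \eqref{eq:cavity}.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it i)} The iterates $\Phi_F^j(H^0)$ increase and stay below $H^{z_1}$. Their limit is a solution. It has the stated monotonicity and continuity properties, by monotone convergence. Now let $H,H'$ be any solutions between $H^0$ and $H^{z_1}$, for weights $F,F'$. By convexity, $\delta=H'-H$ satisfies $\delta\leq\sD\delta$ up to an error $C\|F'-F\|_\infty$ in the row $\circ$, with $\sD$ taken at $H'$. Moreover $\delta=O(1/l)$. Lemma~\ref{lem:max}~{\it ii)} and symmetry give
\begin{equation}\label{eq:lip}
 |H'-H|\leq C\,\|F'-F\|_\infty\,l^{-\vt}\,,
\end{equation}
and in particular uniqueness.

{\it ii)} Let $H=H(F)$, and use the norm $\|w\|:=\sup l^\vt|w_i(\te)|$. For small complex $\varphi$ and $w$, the remainder
\[
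 \mathcal R(w,\varphi):=\Phi_{F+\varphi}(H+w)-H-\sD w
\]
is analytic. In the row $(a,l)$ it is at least quadratic in $w$ and carries a factor $q_{a,l}=O(l^{-2})$. By Lemma~\ref{lem:max}~{\it i)}, the map $w\mapsto\sum_j\sD^j\mathcal R(w,\varphi)$ is a contraction on a small ball. Its fixed point $w(\varphi)$ is analytic in $\varphi$.

For real $\varphi$ with $0\leq F+\varphi\leq z_1$, the difference $w=H(F+\varphi)-H$ lies in this ball by \eqref{eq:lip}, and it solves $(1-\sD)w=\mathcal R(w,\varphi)$. The operator $1-\sD$ is injective on vectors of finite norm, by Lemma~\ref{lem:max}~{\it ii)} with exponent $\vt/2$. Hence $w=w(\varphi)$.

{\it iii)} Here $\sD$ is taken at $F=0$. It consists of convolutions with constant weights, and $\psi$ is independent of $\te$. Each Taylor coefficient of $H(zf)$ arises by applying $\sum_j\sD^j$ to a polynomial in $f$ and convolutions of lower coefficients. Hence the coefficients of positive order have $L^1$ norms $O(l^{-\vt})$ if $f$ is integrable. They also depend continuously on $f$ under bounded pointwise convergence. The latter is true for $\La[f]$ as well, by Lemma~\ref{lem:forest}~{\it i)}. So we may assume that $f$ is integrable.

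Suppose the Taylor series agrees with the formal solution of Proposition~\ref{prop:formal} below order $n$, and let $\delta$ be the difference at order $n$. The second equation of \eqref{eq:TBA} gives $\delta_\circ=0$, and the first gives $\delta=\sD\delta$. The Fourier transforms $\hat\delta_{a,l}(\om)$ are continuous in $\om$ and polynomially bounded in $l$. Fix $\om\neq0$, and let $\psi'_{a,l}:=e_a\,e^{\eta d_al}$ with a small $\eta>0$. By \eqref{eq:e}, the Fourier transform of $\sD$ maps $\psi'$ to a vector bounded by $\varrho\,\psi'$, where
\[
 \varrho=\max_a\ \max\Big\{\frac{\cosh(\eta d_a)}{\cosh(d_a\la\om/2)}\,,\ e^{\eta}\,\frac{e_a-1}{e_a}\Big\}<1\,.
\]
The supremum of $|\hat\delta_{a,l}(\om)|/\psi'_{a,l}$ is finite, and must therefore vanish. By continuity in $\om$, we conclude that $\delta=0$.
\end{proof}

\section{The high temperature limit}

We can now prove the main result. We write $\La(F):=H_\circ(F)$ for the solution of Proposition~\ref{prop:solution}. By \eqref{eq:TBA}, $|\La(F)|\leq C|F|$ pointwise, locally uniformly in $F$, also for complex $F$.

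\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it i)} The weight $F=ze^{-\frac mT\cosh\te}$ is analytic in $(T,z)$ and decays rapidly in $\te$. For $0\leq z<e^{m/T}$, its supremum is less than one. By Proposition~\ref{prop:solution}~{\it ii)}, the function $\frac{mT}{2\pi}\int\cosh\te\,\La(F)\,d\te$ is analytic in this region. By part {\it iii)} of that proposition, its Taylor series in $z$ is the virial series of Theorem~\ref{thm:general}.

{\it ii)} Since $F$ and all kernels are even, so is $\La(F)$. We may thus replace $\cosh\te$ by $e^\te$ in the integral. Shifting $\te$ by $\log(2T/m)$ gives
\begin{equation}\label{eq:scaled}
 \frac{p(T,z)}{T^2}=\frac1\pi\int e^\te\,\La(F_{T,z})(\te)\,d\te\,,\qquad F_{T,z}(\te):=z\exp\Big(-e^\te-\frac{m^2}{4T^2}\,e^{-\te}\Big)\,.
\end{equation}
The weight $F_{T,z}$ is strictly increasing in $T$ and in $z$. By Proposition~\ref{prop:solution}~{\it i)} and the second equation of \eqref{eq:TBA}, the same is true for \eqref{eq:scaled}. The limit for $T\to0$ is zero, by dominated convergence.

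Let $z<1$. As $T\to\infty$, $F_{T,z}$ increases to $zf_0$, with $f_0$ as in Lemma~\ref{lem:dilation}. Hence \eqref{eq:scaled} increases to $\mathcal P(z)/\pi$, where
\[
 \mathcal P(z):=\int e^\te\,\La(zf_0)(\te)\,d\te\,.
\]
This function is analytic on $[0,1)$, and $\mathcal P(0)=0$. By uniqueness, the solution for the constant weight $z$ is $H^z$. So Proposition~\ref{prop:solution}~{\it iii)}, Lemma~\ref{lem:dilation} and \eqref{eq:Pi} give, for small $z$,
\[
 z\,\mathcal P'(z)=\log\Pi(z)=-N\log(1-z)+2\log(1-z^2)\,.
\]
Therefore $\mathcal P(z)=N\Li(z)-\Li(z^2)$ near $z=0$, and by analyticity on all of $[0,1)$.

It remains to treat $z=1$. At fixed $T$, the pressure is continuous and increasing in $z$ on $[0,1]$. The limits $T\to\infty$ and $z\to1$ are thus both suprema, and can be interchanged:
\[
 \lim_{T\to\infty}\frac{p(T,1)}{T^2}=\sup_{z<1}\frac{\mathcal P(z)}{\pi}=\frac{N-1}{\pi}\,\Li(1)=\frac\pi6\,(N-1)\,.\qedhere
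\]
\end{proof}

\section{Conclusions}

We have seen that the thermodynamics of a non-diagonal factorizing S-matrix can be derived without any knowledge of individual Bethe roots. The results of Section~3 hold for all admissible S-matrices, and the only further input is the fusion ring of the defects of the model at hand. For the $O(N)$ $\sigma$-models, this yields the agreement of the TBA with the virial expansion to all orders, which was previously known to second order for even $N$ \cite{BH}. It also shows that the effective central charge $6p/\pi T^2$ is an analytic and strictly increasing function of the temperature, with ultraviolet limit $N-1$. Neither an auxiliary family of models nor a dilogarithm identity was needed.

Several parts of the problem raised in \cite{LS} remain open. We have not shown that the analytically continued pressure is the pressure of a KMS state on the local algebras. Nor have we proven that the limit \eqref{eq:SB} is approached at the logarithmic rate predicted by perturbation theory. Finally, the number of degrees of freedom does not by itself identify the short distance limit as a free field net. The value $N-1$ does however provide a quantitative test which any such identification has to pass.

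\end{document}
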